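# A short proof of the maximum modulus principle on weakly pseudoconcave almost CR manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill and Nacinovich proved the maximum modulus principle along the Sussmann leaves of a weakly pseudoconcave almost CR manifold. Their proof uses Bony's trapping theorem and, for local maxima, a Carleman estimate. We derive both the global and the local principle from one elementary two-constants inequality, using neither tool. Independently, we prove their L² unique continuation theorem by a direct integration by parts, and strengthen it to zero sets of positive measure.

## 1. Setting and results

Let M be a smooth almost CR manifold, that is, a manifold with a subbundle H ⊂ TM of rank 2n and a complex structure J on H. No integrability is assumed. Sections of H are called *horizontal*. A function u is *CR* if (X+iJX)u = 0 for all horizontal X.

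For a covector ξ annihilating H, the Levi form is the linear functional on Hermitian tensors given by

$$\mathcal L_\xi(X\otimes X+JX\otimes JX)=\xi([JX,X]).$$

Following [HN03], M is *weakly pseudoconcave* if near each point some smooth positive definite Hermitian tensor field is annihilated by every $\mathcal L_\xi$. In a local frame this tensor is a positive definite Hermitian matrix. The columns of its positive square root give a smooth complex frame $X_1,\dots,X_n$ of H in which the tensor is $\sum_j(X_j\otimes X_j+Y_j\otimes Y_j)$, where $Y_j=JX_j$. So the definition says that near each point there is a frame for which

$$W:=\sum_{j=1}^n[X_j,Y_j]\quad\text{is horizontal.}\tag{1}$$

We write $L_j=X_j-iY_j$ and $\bar L_j=X_j+iY_j$.

For Ω ⊂ M open and x₀ ∈ Ω, the *leaf* F(x₀,Ω) is the set of points reached from x₀ by finitely many integral arcs of horizontal fields in Ω. Sussmann's theorem [S], which is needed to state the result, says that each leaf is a connected immersed submanifold to which all horizontal fields are tangent. A leaf is therefore itself an almost CR manifold satisfying (1). We give it its manifold topology. M is *minimal at x₀* if F(x₀,ω) contains a neighbourhood of x₀ in M for every open ω containing x₀.

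Allowing arbitrary smooth horizontal curves, as in [HN03], gives the same leaves. Indeed, such a curve locally solves an ODE $\dot\gamma=\sum_j(a_j(t)X_j+b_j(t)Y_j)$. This ODE can also be solved inside a leaf, so by uniqueness the curve stays in that leaf.

**Theorem A (maximum modulus principle).** *Let M be weakly pseudoconcave, let F = F(x₀,Ω), and let u ∈ C²(F) be CR on F. Then u is constant on F in each of the following cases:*

- *(a) $|u(x_0)|=\sup_F|u|$;*
- *(b) u is constant on a nonempty open subset of F;*
- *(c) M is minimal at x₀, and |u| has a weak local maximum at x₀.*

Constancy passes to $\overline F\cap\Omega$ whenever u is defined and continuous there. Parts (a) and (c) are Theorems 5.2 and 5.3 of [HN03]. If M is connected and minimal everywhere, all its leaves are open, so M is a single leaf. Then (c) is Corollary 5.4 of [HN03]. Applying the theorem to $e^u$ gives the versions with Re u in place of |u|.

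**Theorem B (unique continuation).** *Let M be weakly pseudoconcave and let $u\in L^2_{\rm loc}(M)$. Suppose that for every $\bar L=X+iJX$ with X horizontal, we have $\bar Lu\in L^2_{\rm loc}$ and*

$$|\bar Lu|\le\kappa_{\bar L}|u|\quad\text{a.e., for some }\kappa_{\bar L}\in L^\infty_{\rm loc}.$$

*Then, in any box with coordinates (t,y) in which $\partial_t$ is horizontal, the indicator $\mathbf 1_{\{u\ne0\}}$ agrees a.e. with a function of y alone. Consequently:*

- *(i) supp u is a union of leaves;*
- *(ii) if M is a single leaf and u vanishes on a set of positive measure, then u = 0 a.e.*

Part (i) is Theorem 4.1 of [HN03]. The proofs of Theorems A and B are independent of each other.

### Previous work

Unique continuation was proved by a Carleman estimate for pseudoconcave manifolds in [DCN], and for essentially pseudoconcave ones in [HN00]. The latter paper also proves the maximum modulus principle under a finite kind hypothesis.

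The simplest proof of Theorem A that I know in full generality is that of [HN03]. It has four stages:

1. Construct a degenerate elliptic operator P with P|u|² ≥ 0.
2. Prove a strong maximum principle for P, using Hopf's barrier and Bony's trapping theorem on exterior conormals of closed sets [B].
3. Show that a CR function with values in a curve is constant on leaves.
4. For (b) and (c), combine the trapping theorem with the Carleman estimate of [HN00].

Nacinovich and Porten [NP17] extend the construction of P to semidefinite tensors. They also give a short proof of the maximum modulus principle when all locally L² CR functions are smooth. Weak pseudoconcavity does not imply this, as ℂ×ℝ shows. For local maxima they assume unique continuation, and their extension of the uniqueness theorems above again uses Carleman estimates. See [BW] for related work on abstract CR manifolds, and [NP24] for sharp maximum principles in the embedded case.

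### What is new

We work directly along an integral curve and compare log|u| with one polynomial barrier. Working along the curve removes the trapping theorem. Using the logarithm lets the same inequality propagate both maxima and zeros, which removes the Carleman estimate. Stage 3 and the global construction of P are also unnecessary. What remains, in Section 2, uses only flow boxes and the second derivative test.

Section 3 removes the Carleman estimate and the trapping theorem from the L² theorem too. I have not found the statement about the indicator, or its consequence (ii), in the literature in this generality.

Several ingredients are known. The operator P is that of [HN03]. Its form (2), the identity P log|f| = 0, and the device of passing to (1+u)/2 all appear in [NP17]. The barrier method goes back to Hopf [Ho] and Nirenberg [N]. The lemma below is modelled on the classical two-constants theorem of Nevanlinna and Ostrowski, on a region shaped like Holmgren's lens. Section 3 adapts the weighted Jacobian estimates used for mappings of finite distortion [OZ, KO].

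## 2. Proof of Theorem A

We work on the manifold F.

### The operator

In a frame satisfying (1), put

$$P:=\sum_j(X_j^2+Y_j^2)+JW=\sum_jL_j\bar L_j-i(W+iJW).\tag{2}$$

The two expressions agree because $L_j\bar L_j=X_j^2+Y_j^2+i[X_j,Y_j]$. The first shows that P is real, and that Pv ≤ 0 at a local maximum of a real C² function v. The second shows that P annihilates C² CR functions. If f is such a function, so is any local branch of log f. Taking real parts gives

$$P\log|f|=0\quad\text{where } f\neq0.\tag{3}$$

### The inequality

Call a pair of points (p,q) a *step* if there is a chart (t,y) of F, carrying a frame as in (1), such that:

- $\partial_t$ is horizontal;
- the chart contains the segment [0,1]×{0};
- p = (0,0) and q = (½,0).

Any point of F can be joined to any other by a finite chain of steps. To see this, cover each nonconstant integral arc by flow boxes, subdivide it finely, and translate and rescale the coordinates.

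**Lemma.** *Let (p,q) be a step and V a neighbourhood of p. There are a compact neighbourhood D of q and a function ψ on D, positive in the interior of D, such that for every CR function f ∈ C²(F) and every τ > 0,*

$$|f|\le1\text{ on }D\ \text{ and }\ |f|\le e^{-\tau}\text{ on }V\quad\Longrightarrow\quad|f|\le e^{-\tau\psi}\text{ on }D.$$

*Proof.* After multiplying the coordinates y by a large constant, we may assume that the cap

$$D=\{0\le t\le1-|y|^2\}$$

lies in the chart and that its base D ∩ {t=0} lies in V. Put r = 1−t−|y|². Since $\partial_t$ is horizontal and $\partial_tr=-1$, the function $\sigma=\sum_j\big((X_jr)^2+(Y_jr)^2\big)$ has a positive minimum on D. So for a large integer m, the function $\psi=r^m$ satisfies

$$P\psi=m\,r^{m-2}\big((m-1)\sigma+r\,Pr\big)>0\quad\text{in the interior of }D.$$

We have $|f|e^{\tau\psi}\le1$ on ∂D, because ψ ≤ 1 on the base and ψ = 0 on the rest of ∂D. If the maximum of $|f|e^{\tau\psi}$ over D exceeded 1, it would be attained at an interior point where f ≠ 0. At that point (3) would give

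$$0\ \ge\ P(\log|f|+\tau\psi)=\tau P\psi\ >\ 0,$$

a contradiction. ∎

### Conclusion

**(a)** The case u(x₀) = 0 is trivial, so normalise u(x₀) = 1 and put f = (1+u)/2. Since |u| ≤ 1, we have |f| ≤ 1, with equality exactly where u = 1.

Let (p,q) be a step with |f(p)| < 1. Then $|f|\le e^{-\tau}$ near p for some τ > 0, so the Lemma gives |f(q)| < 1. If |f| < 1 at some point, a chain of steps from that point to x₀ would therefore give |f(x₀)| < 1, which is false. Hence u ≡ 1.

**(b)** Subtracting a constant, assume that u vanishes on a nonempty open set. Let (p,q) be a step with u = 0 on a neighbourhood V of p. Take D and ψ from the Lemma, and scale u so that |u| ≤ 1 on D. Then $|u|\le e^{-\tau\psi}$ on D for every τ > 0. Letting τ → ∞ shows that u = 0 near q. Following chains of steps gives u ≡ 0.

**(c)** By minimality, F contains a neighbourhood of x₀ in M. Horizontal flows carry this neighbourhood to every point of F, so F is an open submanifold of M. Choose an open ω ⊂ F containing x₀ on which |u| ≤ |u(x₀)|. By (a), u is constant on F(x₀,ω), which contains a neighbourhood of x₀. Now apply (b). ∎

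## 3. Proof of Theorem B

The idea is to bound $\partial_t|u|^\alpha$ in L² uniformly as α → 0.

The assertion $\partial_t\mathbf 1_{\{u\ne0\}}=0$ is local. So let Q be a box that is relatively compact in a chart U, where $\partial_t$ is horizontal and (1) holds. We use Lebesgue measure in this chart. Fix $\chi\in C_c^\infty(U)$ with 0 ≤ χ ≤ 1 and χ = 1 on Q, and let K = supp χ. Write

$$|Lf|^2=\sum_j|L_jf|^2,\qquad|\bar Lf|^2=\sum_j|\bar L_jf|^2,\qquad|\nabla f|^2=|Lf|^2+|\bar Lf|^2.$$

All constants below are independent of the parameters α, δ ∈ (0,1].

### An estimate for smooth functions

For smooth f and g on U,

$$\Big|\int\chi^2\sum_j\big(L_jf\,\bar L_jg-\bar L_jf\,L_jg\big)\Big|\le C\int\chi\,|g|\,|\nabla f|.\tag{4}$$

To see this, integrate by parts to remove the derivatives from g. The second derivatives of f combine into $\sum_j[L_j,\bar L_j]f=2iWf$, which is O(|∇f|) by (1). The remaining terms come from derivatives of χ² and from the divergences of the fields, and are O(χ|g||∇f|).

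Take $g=h\bar f$, where $h=(|f|^2+\delta)^{\alpha-1}$. Regard g as a function of f and $\bar f$ and apply the chain rule. The terms containing ∂g/∂f cancel, so the sum in (4) equals $b\,(|Lf|^2-|\bar Lf|^2)$, where

$$b=\frac{\partial g}{\partial\bar f}=h\,\frac{\alpha|f|^2+\delta}{|f|^2+\delta}\in[\alpha h,\,h].$$

In particular, that sum is at least $\alpha h|\nabla f|^2-2h|\bar Lf|^2$. With $I=\int\chi^2h|\nabla f|^2$, inequality (4) gives

$$\alpha I-2\int_Kh|\bar Lf|^2\ \le\ C\int\chi\,h\,|f|\,|\nabla f|\ \le\ \frac\alpha2I+\frac{C^2}{2\alpha}\int_Kh|f|^2.$$

Hence $\alpha^2I\le\int_Kh\,(4|\bar Lf|^2+C^2|f|^2)$. Moreover,

$$\big|\partial_t(|f|^2+\delta)^{\alpha/2}\big|^2\le\alpha^2h\,|\partial_tf|^2,$$

and $|\partial_tf|=O(|\nabla f|)$ on K because $\partial_t$ is horizontal. Therefore

$$\int_Q\big|\partial_t(|f|^2+\delta)^{\alpha/2}\big|^2\le C'\int_K(|f|^2+\delta)^{\alpha-1}\big(|f|^2+|\bar Lf|^2\big).\tag{5}$$

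### Passing to the limit

We use two standard facts.

- Friedrichs' lemma [Fr]: if Z is a smooth complex vector field and u and Zu lie in $L^2_{\rm loc}$, then the mollifications $u_\nu$ satisfy $u_\nu\to u$ and $Zu_\nu\to Zu$ in $L^2_{\rm loc}$.
- If $v_\nu\to v$ in L²(Q), then $\|\partial_tv\|_{L^2(Q)}\le\liminf\|\partial_tv_\nu\|_{L^2(Q)}$.

Apply (5) to a sequence of mollifications converging to u a.e. For fixed α and δ, the function $z\mapsto(|z|^2+\delta)^{\alpha-1}$ is bounded and continuous, and $z\mapsto(|z|^2+\delta)^{\alpha/2}$ is Lipschitz. So the two facts show that (5) holds for f = u.

By hypothesis, $|\bar Lu|\le\kappa|u|$ a.e. on K for some constant κ. Thus

$$\int_Q\big|\partial_t(|u|^2+\delta)^{\alpha/2}\big|^2\le C'(1+\kappa^2)\int_K(|u|^2+\delta)^\alpha\le C'(1+\kappa^2)\int_K(1+|u|^2).$$

Let δ → 0 and then α → 0. By dominated convergence, $(|u|^2+\delta)^{\alpha/2}$ tends to $\mathbf 1_{\{u\ne0\}}$ in L²(Q). Hence

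$$\partial_t\mathbf 1_{\{u\ne0\}}\in L^2(Q).$$

On almost every line y = const, the indicator therefore agrees a.e. with an absolutely continuous function of t. That function takes only the values 0 and 1, so it is constant. This proves the first assertion.

### The consequences

By the first assertion, in each flow box of a horizontal field the set E = {u=0} is, up to a null set, a union of t-lines. So both supp u and the set E* of Lebesgue density points of E are exactly unions of t-lines in the box. Neither set depends on the choice of coordinates. Covering integral arcs by flow boxes shows that both are unions of leaves. This proves (i).

If E has positive measure, then E* is nonempty by Lebesgue's density theorem. If M is also a single leaf, then E* = M, and the same theorem shows that the complement of E is null. This proves (ii). ∎
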